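\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\go}{GO}
\DeclareMathOperator{\disc}{Disc}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Shapes of rings of integers for non-generic Galois groups]{The Distribution of Lattice Shapes of Rings of Integers in Number Fields with Non-generic Galois Group}
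\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhargava and Harron asked how the lattice shapes of rings of integers are distributed among number fields with a given Galois group $G\neq S_n$. We determine this distribution, for fields ordered by discriminant, when $G$ is abelian, is $D_4$, is any nilpotent group whose elements of minimal index commute, or lies in a large class of wreath products. For $D_4$-quartic fields ordered by conductor, we prove that the relative shapes become equidistributed in the space of plane lattices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $n\geq 2$, with ring of integers $\OO_K$. The form
\[
q(x):=\sum_{\sigma:K\to\CC}|\sigma(x)|^2
\]
makes $\OO_K$ a Euclidean lattice. Write $L_K$ for its projection onto the orthogonal complement of $1$. The \emph{shape} of $\OO_K$ is the class $\sh(L_K)$ of this lattice up to isometry and scaling. It is a point of
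\[
\mc S_{n-1}:=\gl_{n-1}(\ZZ)\backslash\gl_{n-1}(\RR)/\go_{n-1}(\RR),
\]
and we let $\mu$ be the probability measure on this space that comes from Haar measure. For a transitive group $G\subset S_n$, we call $K$ a \emph{$G$-field} if the Galois group of its normal closure, acting on the embeddings of $K$, is $G$.

Terr \cite{Terr} for $n=3$, and Bhargava and Harron \cite{BH} for $n=3,4,5$, proved that the shapes of $S_n$-fields ordered by discriminant become equidistributed with respect to $\mu$. Bhargava and Harron observed that this must fail for $D_4$-fields, which make up a positive proportion of all quartic fields, and they asked what happens for groups $G\neq S_n$. Answers are known for cyclic cubic fields \cite{BS}, Galois quartic fields \cite{HH}, pure fields of prime degree \cite{Har1,Hol}, and complex cubic fields with a given quadratic resolvent \cite{Har2}. Ray \cite{Ray} has studied tame abelian fields, and Vemulapalli \cite{Vem} the successive minima of orders in $D_4$-fields. Our aim is to answer the question for a large class of groups of arbitrary degree.

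For these groups the shapes usually leave every compact subset of $\mc S_{n-1}$, so we need invariants that record how they do so. Let $\lambda_1\le\dots\le\lambda_{n-1}$ be the successive minima of $L_K$, and put $D=|\disc(K)|$. The \emph{profile} of $K$ is
\[
\prof(K):=(\log\lambda_k/\log D)_{k}\in\RR^{n-1}.
\]
Call $k$ a \emph{break} if $\lambda_{k+1}>\lambda_k\log D$. At a break, the vectors of length at most $\lambda_k$ span a subspace of dimension $k$. These subspaces filter $L_K$, and the \emph{graded shape} $\gr(K)$ is the list of shapes of the successive quotients. It lies in
\[
\mc S^{\gr}_{n-1}:=\bigsqcup_{m_1+\dots+m_r=n-1}\mc S_{m_1}\times\dots\times\mc S_{m_r},
\]
and it is the usual shape if there are no breaks. Recall also that the \emph{index} of $g\in S_n$ is $n$ minus the number of its cycles. The elements of \emph{minimal index} in a subgroup are its nontrivial elements of least index.

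\begin{theorem}\label{thm:main}
Let $G\subset S_n$ be a transitive group whose elements of minimal index commute. Suppose that
\begin{enumerate}
\item[(a)] $G$ is nilpotent; or
\item[(b)] $G=C_\ell\wr H$ with $\ell$ prime, and the number of $H$-fields of absolute discriminant at most $X$ is $O(X^\beta)$ for some $\beta<\frac12+\frac1{\ell-1}$; or, more generally,
\item[(c)] the series \eqref{eq:sum} converges.
\end{enumerate}
When the $G$-fields of any signature that occurs are ordered by absolute discriminant, the pairs $(\gr(K),\prof(K))$ become equidistributed with respect to a probability measure on $\mc S^{\gr}_{n-1}\times\RR^{n-1}$. This measure is a countable convex combination of images of measures ${\rm Haar}\times{\rm Lebesgue}$ on spaces $Y\times\Delta$, where $Y$ is a coset of a closed subgroup of a compact Arakelov ray class group and $\Delta$ is a simplex.
\end{theorem}

More precisely, we divide the $G$-fields into countably many \emph{types}, whose densities add up to~$1$. To each type we attach an \'etale algebra $E=\prod_i E_i$, a Euclidean lattice $\mc L^\circ$ in an $E$-module, a set $Y$ of idele classes of $E$, and rational numbers $\alpha_{ij}$, all explicitly. Each field $K$ of that type determines a point $y\in Y$ and positive integers $N_1,\dots,N_b$, and $L_K$ is \emph{isometric} to the lattice $y\cdot\mc L^\circ$ with its $i$-th component stretched by $\prod_jN_j^{\alpha_{ij}}$. We prove that $y$ becomes equidistributed in $Y$, and that, independently, $(\log N_1:\dots:\log N_b)$ becomes equidistributed in the simplex. Thus we describe the whole lattice, and not only its graded pieces.

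Case (a) contains every abelian group, with no restriction on ramification. By a computation in \cite{ALOWW}, it covers at least $2{,}686{,}926$ of the $2{,}739{,}294$ nilpotent transitive groups of degree at most $32$. Case (b) contains nonsolvable groups, for instance $C_2\wr S_5$ by \cite{Bh5}.

For $C_2\wr H$ the answer has a simple form. Given a field $F$ of degree $m$, choose an ideal class of $F$ and a metric on it at random, according to Haar measure on the Arakelov class group of $F$. Let $\nu_F$ be the law on $\mc S_m$ of the resulting shape.

\begin{theorem}\label{thm:wreath}
Let $G=C_2\wr H$ be as in Theorem~\ref{thm:main}, with $H$ of degree $m\ge2$, and order all $G$-fields $K$ by absolute discriminant. Then $100\%$ of them have $\gr(K)=(\sh(L_F),\sh(\OO_K/\OO_F))$, where $F\subset K$ is the subfield of degree $m$. These pairs become equidistributed with respect to the probability measure proportional to
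\[
\sum_{H\text{-fields }F}\frac{\Res_{s=1}\zeta_F(s)}{2^{r_2(F)}\,\zeta_F(2)\disc(F)^2}\;\delta_{\sh(L_F)}\times\nu_F .
\]
\end{theorem}

For $D_4=C_2\wr C_2$, the limiting law of $\sh(\OO_K/\OO_F)$ is therefore carried by the CM points and the closed geodesics of fundamental discriminant. It is singular with respect to $\mu$. Its atoms at the hexagonal and square lattices have masses about $0.250$ and $0.156$. The answer changes completely if we order the same fields by the Artin conductor $C(K)=|\disc(K)/\disc(F)|$ of their two-dimensional Galois representation.

\begin{theorem}\label{thm:cond}
When $D_4$-quartic fields of any given signature are ordered by conductor, the shapes of the lattices $\OO_K/\OO_F$ become equidistributed in $\mc S_2$ with respect to $\mu$.
\end{theorem}

If we fix a resolvent field, then no convergence hypothesis is needed, and our method also applies to primitive groups, such as dihedral and affine groups.

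\begin{theorem}\label{thm:res}
\mbox{}
\begin{enumerate}
\item[(a)] Let $G\subset S_n$ be transitive, and let $A\neq1$ be an abelian normal subgroup that is generated by its own elements of minimal index. Then the conclusion of Theorem~\ref{thm:main} holds for the $G$-fields given by the surjective lifts of any fixed surjection $\Gal(\overline\QQ/\QQ)\to G/A$.
\item[(b)] For each cubic field $F$, the shapes of the quartic fields with cubic resolvent $F$ become equidistributed with respect to a probability measure $\mu_F$ on $\mc S_3$. If $F$ is totally real and $\disc(F)\to\infty$, then $\mu_F\to\mu$.
\end{enumerate}
\end{theorem}

For cyclic $F$, part (b) concerns $A_4$-quartic fields.

Bhargava and Harron also asked for a heuristic answer for general $G$, and our proof suggests one. For $g\in G$, let $\theta_g$ be the endomorphism of $\{x\in\CC^n:\sum x_i=0\}$ with eigenvalues in $[0,1)$ and $\exp(2\pi i\theta_g)=g$. Let $M$ be the connected algebraic group whose Lie algebra is generated by the $\theta_g$ with $g$ of minimal index. We conjecture that Theorem~\ref{thm:main} holds for every $G$, with each $Y$ replaced by a finite-volume homogeneous set for a $\QQ$-form of $M$, and with the stretching taking place along the split center of that form. Theorem~\ref{thm:main} concerns the case where $M$ is a torus. For $D_5$-quintic fields the conjecture predicts a mixture of Hilbert modular surfaces for $\QQ(\sqrt5)$ inside $\mc S_4$. For $G=S_n$ we have $M=\gl_{n-1}$, and we recover the conjecture of \cite{BH}; we do not prove any new case of that conjecture.

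The numbers of fields in Theorems~\ref{thm:main}(a,b), \ref{thm:wreath} and~\ref{thm:res} are known asymptotically \cite{Wr,CDO,Kl,AO,ALOWW}, and our summation over resolvents follows the strategy of \cite{ALOWW}. The new ingredient is a parametrization that keeps track of the lattice. It expresses the shape as a preimage, under an isogeny of tori, of an idele class built from the ramified primes. The weights of the $\theta_g$ are those of McCulloh's Stickelberger map \cite{McC}, and the finite part of Theorem~\ref{thm:wreath} corresponds to the equidistribution of Steinitz classes proved by Kable and Wright \cite{KW}. Theorem~\ref{thm:cond} combines a uniform version of our argument with Duke's theorem \cite{Duke} and with the outer automorphism of $D_4$, which was used to count these fields in \cite{ASVW}. Theorem~\ref{thm:res}(b) uses the cubic analogue of Duke's theorem \cite{ELMV3}.

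Section~\ref{sec:prelim} sets up the parametrization. In Section~\ref{sec:count} we count the fields of one type and find the distribution of their shapes. In Section~\ref{sec:sum} we sum over types, which gives Theorems~\ref{thm:main} and~\ref{thm:res}(a). The measures in Theorems~\ref{thm:wreath} and~\ref{thm:res}(b) are computed in Section~\ref{sec:meas}, and Theorem~\ref{thm:cond} is proved in Section~\ref{sec:cond}.

\section{Preliminaries}\label{sec:prelim}

Fix $\overline\QQ\subset\CC$ and embeddings $\overline\QQ\subset\overline\QQ_p$, and put $\Gamma=\Gal(\overline\QQ/\QQ)$. We view $G$ as a group of permutation matrices. A continuous homomorphism $\varphi:\Gamma\to G$ defines the \'etale algebra
\[
K_\varphi:=\{x\in\overline\QQ^{\,n}:\varphi(\sigma)\sigma(x)=x\text{ for all }\sigma\in\Gamma\}.
\]
Its ring of integers $\OO_\varphi$ consists of the vectors with integral entries, and $q(x)=\sum|x_i|^2$. The completions of $K_\varphi$ have the same description over $\QQ_v$. If $\varphi$ is surjective then $K_\varphi$ is a $G$-field. Each $G$-field arises from the same number of surjections, namely the index of the centralizer of $G$ in its normalizer in $S_n$. We may therefore count surjections instead of fields. If $p\nmid|G|$, then the exponent of $p$ in $\disc(K_\varphi)$ is the index of a generator of the inertia group of $\varphi$ at $p$.

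Let $A\ne1$ be an abelian normal subgroup of $G$. Let $\mc C$ be the set of elements of minimal index in $A$, and let $a$ be that index. We assume that $\mc C$ generates $A$. For Theorem~\ref{thm:main}, we take $A$ to be generated by the elements of minimal index in $G$.

A \emph{resolvent} is a surjection $\pi:\Gamma\to G/A$ that can be lifted to $G$. For each resolvent, fix a lift $\varphi_0$ and put $K_0=K_{\varphi_0}$. Let $\Sigma_0$ consist of $\infty$, the primes dividing $|G|$, and the primes ramified in $K_0$. The lifts of $\pi$ are the products $\varphi=z\varphi_0$, where $z$ is a cocycle with values in $A$, and $\Gamma$ acts on $A$ through $\pi$.

Given a lift $\varphi$, let $\Sigma$ be the union of $\Sigma_0$ with the set of primes where the inertia group of $\varphi$ is neither trivial nor generated by an element of $\mc C$. The \emph{type} of $\varphi$ consists of $\pi$, the set $\Sigma$, and the classes $\xi_v\in H^1(\QQ_v,A)$ of $z$ for $v\in\Sigma$. There are countably many types, and the type determines the signature. Our goal in this section is to parametrize the lifts of one type, together with their lattices.

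Let $\Xi$ be the set of characters of $A$ that occur in $\overline\QQ^{\,n}$. The span of $A$ in the matrix algebra over $\overline\QQ$ is isomorphic to $\overline\QQ^{\,\Xi}$. Let $\Gamma$ act on it by $t\mapsto\varphi_0(\sigma)\sigma(t)\varphi_0(\sigma)^{-1}$. The fixed ring is an \'etale algebra $E=\prod_{i\in I}E_i$ that acts faithfully on the vector space $K_0$. The fields $E_i$ correspond to the orbits $\Xi_i$ of $\Gamma$ on $\Xi$. The torus $T=\Res_{E/\QQ}\Gm$ contains the Galois module $A$, and we write
\[
\iota:T\longrightarrow T':=T/A
\]
for the quotient. By Hilbert's Theorem 90, we have $H^1(k,A)=T'(k)/\iota T(k)$ for $k=\QQ$ and $k=\QQ_v$. Explicitly, if $s\in T'(k)$ has preimage $\tilde s\in T(\bar k)$, then the corresponding lift over $k$ is $\varphi(\sigma)=\tilde s\,\varphi_0(\sigma)\,\sigma(\tilde s)^{-1}$, and hence
\begin{equation}\label{eq:twist}
K_\varphi\otimes k=\tilde s\,(K_0\otimes k).
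\end{equation}

The cocharacter group of $T$ is $\ZZ^\Xi$. That of $T'$ is the lattice of $r\in\QQ^\Xi$ with $\exp(2\pi i r)\in A$. For $g\in A$, let $\theta_g$ be the cocharacter of $T'$ with all coordinates in $[0,1)$ and $\exp(2\pi i\theta_g)=g$. Since $\Gamma$ permutes the coordinates, it permutes the $\theta_g$. It replaces $g$ by a conjugate of a generator of $\langle g\rangle$, and so it preserves $\{\theta_g:g\in\mc C\}$. Let $\mc C_1,\dots,\mc C_b$ be the orbits on this set, and let $k_1,\dots,k_b$ be the corresponding number fields. They depend only on $\pi$. The inclusion of $\mc C_j$ in the cocharacter group defines a homomorphism
\[
\theta_j:\Res_{k_j/\QQ}\Gm\longrightarrow T'.
\]

A \emph{Euclidean lattice} in $K_0$ is a lattice $\mc L$ together with a Euclidean norm on $K_0\otimes\RR$. For $t\in T(\Ad)$, let $t\cdot\mc L$ be the lattice with completions $t_p^{-1}\mc L_p$ and with norm $x\mapsto\|t_\infty x\|$. If $t\in T(\QQ)$, then $t\cdot\mc L$ is isometric to $\mc L$.

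Now fix a type. For $v\in\Sigma$, choose $s_v\in T'(\QQ_v)$ representing $\xi_v$, with preimage $\tilde s_v$. Define a Euclidean lattice $\mc L$ in $K_0$ by
\[
\|x\|^2=\sum_i|(\tilde s_\infty x)_i|^2,\qquad
\mc L_p=\begin{cases}\{x:\tilde s_px\text{ is integral}\}&\text{if }p\in\Sigma,\\ \OO_{\varphi_0}\otimes\ZZ_p&\text{if }p\notin\Sigma.\end{cases}
\]
The components $E_iK_0$ are mutually orthogonal, because the eigenspaces of $A$ in $\CC^n$ are. Let $U_\infty$ be the maximal compact subgroup of $T(\RR)$; it preserves the norm. Let $U_p$ be the stabilizer of $\mc L_p$ in $T(\QQ_p)$ for $p\in\Sigma$, and let $U_p=T(\ZZ_p)$ for $p\notin\Sigma$. Each $U_v$ contains $A(\QQ_v)$. Set
\[
P=T(\QQ)\backslash T(\Ad)\Big/\prod_vU_v,\qquad
P'=T'(\QQ)\backslash T'(\Ad)\Big/\prod_{v\in\Sigma}\iota(U_v)\prod_{p\notin\Sigma}T'(\ZZ_p).
\]
The isometry class of $t\cdot\mc L$ depends only on the class of $t$ in the Arakelov ray class group $P$. The map $\iota:P\to P'$ is open, and its image has finite index because tori have finite class numbers. Let $s_\Sigma\in P'$ be the class of $(s_v)_{v\in\Sigma}$.

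Call a tuple $\fa=(\fa_1,\dots,\fa_b)$ of integral ideals of $k_1,\dots,k_b$ \emph{admissible} if $\Nm\fa:=\prod_j\Nm\fa_j$ is squarefree and prime to $\Sigma$. Representing the ideals by ideles that are trivial at $\Sigma$, we obtain a class $\theta(\fa):=\prod_j\theta_j(\fa_j)\in P'$.

\begin{theorem}\label{thm:par}
To each lift $\varphi$ of the given type one can attach an admissible tuple $\fa$ and a class $t\in P$ satisfying
\begin{equation}\label{eq:rel}
\iota(t)\,s_\Sigma\,\theta(\fa)=1\quad\text{in }P',
\end{equation}
so that every solution $(\fa,t)$ of \eqref{eq:rel} arises from the same finite, positive number of lifts. The lattice $\OO_\varphi$ is isometric to $t\cdot\mc L$, by an isometry that matches the trace zero subspaces, and $|\disc(K_\varphi)|=D_\Sigma(\Nm\fa)^a$, where $D_\Sigma$ depends only on the type. The kernel of $\iota:P\to P'$ is finite.
\end{theorem}

\begin{proof}
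Represent $\varphi$ by $s\in T'(\QQ)$. For $v\in\Sigma$ we have $s=\iota(t_v)s_v$, with $t_v$ unique up to $A(\QQ_v)$.

Let $p\notin\Sigma$. The valuation identifies $T'(\QQ_p)/T'(\ZZ_p)$ with the group of Frobenius-fixed cocharacters of $T'$, and likewise for $T$. Splitting the valuation of $s$ into its integer and fractional parts, we get
\begin{equation}\label{eq:local}
s\in\iota(t_p)\,\theta_g(p)\,T'(\ZZ_p),
\end{equation}
for a unique Frobenius-fixed $\theta_g$, with $t_p$ unique up to $T(\ZZ_p)$. Since $p\nmid|A|$, the points of $T'(\ZZ_p)$ have unramified preimages. So the inertia group of $\varphi$ at $p$ is generated by $g$, and therefore $g=1$ or $g\in\mc C$. A Frobenius-fixed element $\theta_g\in\mc C_j$ is the same thing as a prime $\fp$ of $k_j$ of norm $p$, and $\theta_j(\fp)$ is the class of $\theta_g(p)$. Let $\fa_j$ be the product of the primes of $k_j$ obtained in this way, and let $t=(t_v)_v$. Then $\fa$ is admissible, the class of $t$ in $P$ does not depend on the choices made, and \eqref{eq:rel} and the discriminant formula hold.

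By \eqref{eq:twist}, multiplication by $\tilde s$ identifies $K_0$ with $K_\varphi$. It preserves the hyperplane $\sum x_i=0$. We claim that it carries $t\cdot\mc L$ isometrically onto $\OO_\varphi$. For $v\in\Sigma$, the element $\tilde s$ differs from $\tilde s_vt_v$ by a permutation matrix, so the claim holds at $v$. For $p\notin\Sigma$, a vector $x\in K_0\otimes\QQ_p$ has unramified entries, and the projections onto the eigenspaces of $A$ are unramified and integral. By \eqref{eq:local}, the element $\tilde st_p^{-1}$ acts on each eigenspace by a scalar whose valuation lies in $[0,1)$. Unramified numbers have integral valuations, so $\tilde sx$ is integral if and only if $t_px$ is. This proves the claim.

Conversely, let $(\fa,t)$ satisfy \eqref{eq:rel}. After changing a representative of $t$ by an element of $\prod_{v\in\Sigma}U_v$, we find $s\in T'(\QQ)$ that equals $\iota(t_v)s_v$ for $v\in\Sigma$ and satisfies \eqref{eq:local} for $p\notin\Sigma$. So $(\fa,t)$ arises from a lift. The cohomology classes of our type with a given $\fa$ form a coset of the finite group $B\subset H^1(\QQ,A)$ of classes that are trivial at $\Sigma$ and unramified elsewhere. Our construction, with all $s_v=1$, gives a homomorphism $c:B\to P$, and twisting by $\beta\in B$ multiplies $t$ by $c(\beta)$. Hence each solution arises from $|\ker c|$ classes, each of which contains $[A:A(\QQ)]$ cocycles. The same construction shows that $\ker\iota=c(B)$, which is finite.
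\end{proof}

Let $\mc L^\circ$ be the projection of $\mc L$ to the trace zero subspace of $K_0$. This projection commutes with $T$, so $L_{K_\varphi}$ is isometric to $t\cdot\mc L^\circ$.

\section{Counting}\label{sec:count}

We keep the type fixed, and first separate the compact and noncompact parts of $t$. Define $\deg:P\to\RR^I$ by $\deg_i(t)=[E_i:\QQ]^{-1}\log|t|_{E_i}$, where $|\cdot|_{E_i}$ is the idelic norm. The positive real scalars in the factors $E_i\otimes\RR$ split this map, so $P=P^1\times\RR^I$ with $P^1$ compact. A vector $(d_i)\in\RR^I$ acts on Euclidean lattices by stretching $E_iK_0$ by $e^{d_i}$.

A power of each character of $T$ factors through $T'$. Hence $\deg$ extends to $P'$, and $P'=P'^1\times\RR^I$ compatibly with $\iota$. After multiplying $s_\infty$ by positive scalars, we may assume that $s_\Sigma\in P'^1$. Let $\alpha_{ij}$ be the average over $\Xi_i$ of the coordinates of any element of $\mc C_j$. Then $\deg_i\theta_j(\fp)=-\alpha_{ij}\log p$ for a prime $\fp$ of norm $p$. So \eqref{eq:rel} says that $t=(y,(d_i))$, where
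\begin{equation}\label{eq:split}
d_i=\sum_j\alpha_{ij}\log\Nm\fa_j\qquad\text{and}\qquad\iota(y)\,s_\Sigma=\theta^1(\fa)^{-1}.
\end{equation}
Here $\theta^1$ denotes the component of $\theta$ in $P'^1$.

Let $Q\subset P'^1$ be the compact subgroup generated by the images, under the $\theta_j$, of the norm one idele class groups of the $k_j$. The cocharacter $\sum_{\theta\in\mc C_j}\theta$ is constant on each $\Xi_i$, so $\theta_j$ maps the positive real scalars into $\RR^I$. Therefore $\theta^1(\fa)\in Q$. Put
\[
Y:=\{y\in P^1:\iota(y)s_\Sigma\in Q\}.
\]
This is a coset of the closed subgroup $\iota^{-1}(Q)$; it is nonempty because our type is the type of some lift. Let $\Delta=\{u\in\RR_{\ge0}^b:\sum u_j=1\}$, and put $u(\fa)=(\log\Nm\fa_j/\log\Nm\fa)_j\in\Delta$ when $\Nm\fa>1$. We give $Y$ and $\Delta$ their Haar and Lebesgue probability measures.

\begin{theorem}\label{thm:count}
The number of lifts of the given type with absolute discriminant at most $X$ is asymptotic to $cX^{1/a}(\log X)^{b-1}$ for some $c>0$, and $100\%$ of them are surjective. The pairs $(y,u(\fa))$ attached to these lifts become equidistributed in $Y\times\Delta$.
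\end{theorem}

\begin{proof}
We need the following lemma.

\begin{lemma}\label{lem:hecke}
For each $j$, let $\omega_j$ be a unitary Hecke character of $k_j$ that is unramified outside $\Sigma$ and trivial on the positive real scalars. Let $f$ be continuous on $\Delta$. Then
\[
\sum_{\substack{\fa\text{ admissible}\\1<\Nm\fa\le Z}}\omega_1(\fa_1)\cdots\omega_b(\fa_b)f(u(\fa))=\Big(c_\omega\int_\Delta f+o(1)\Big)Z(\log Z)^{b-1},
\]
where $c_\omega>0$ if all the $\omega_j$ are trivial, and $c_\omega=0$ otherwise.
\end{lemma}

\begin{proof}
We first omit the squarefree condition. By Hecke's theorem, the sum of $\omega_j$ over the ideals prime to $\Sigma$ of norm at most $x$ is $\rho_jx+o(x)$, where $\rho_j>0$ if $\omega_j$ is trivial and $\rho_j=0$ otherwise. For small $\eta>0$ and large $Z$, the tuples with some $\Nm\fa_j<Z^\eta$ make up a proportion $O(\eta)$ of all tuples. Divide the others into boxes $x_j<\Nm\fa_j\le(1+\eta)x_j$. The boxes that meet the boundary $\Nm\fa=Z$ also account for a proportion $O(\eta)$. On each remaining box, $f(u(\fa))$ is constant up to $o(1)$ and the character sum factors. Letting $\eta\to0$, we find that the sum equals
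\[
\rho_1\cdots\rho_b\int_{x_j\ge1,\ x_1\cdots x_b\le Z}f\Big(\Big(\frac{\log x_j}{\log x_1\cdots x_b}\Big)_j\Big)\,dx+o\big(Z(\log Z)^{b-1}\big).
\]
The integral is $(\int_\Delta f+o(1))Z(\log Z)^{b-1}/(b-1)!$.

Now require $p^2\nmid\Nm\fa$ for all $p\le R$. There are finitely many possibilities for the part of $\fa$ above these primes, and we apply the previous paragraph to the remaining part, with $\Sigma$ enlarged. If some $\omega_j$ is nontrivial, the main term is still zero. Otherwise it is multiplied by
\[
\prod_{p\le R,\ p\notin\Sigma}\Big(1+\frac{n_p}{p}\Big)\prod_j\prod_{\fp\mid p\text{ in }k_j}\Big(1-\frac1{\Nm\fp}\Big),
\]
where $n_p$ is the total number of primes of norm $p$ in the $k_j$. Each factor is positive and is $1+O(p^{-2})$, so the product has a positive limit. The number of tuples with $p^2\mid\Nm\fa$ for some $p>R$ is $O(Z(\log Z)^{b-1}/R)$. We conclude by letting $R\to\infty$.
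\end{proof}

Let $\Psi$ be a character of $P'^1$, extended trivially to $\RR^I$. The characters $\omega_j=\Psi\circ\theta_j$ satisfy the hypotheses of the lemma, and they are all trivial exactly when $\Psi$ is trivial on $Q$. By Weyl's criterion, the pairs $(\theta^1(\fa)^{-1},u(\fa))$ become equidistributed in $Q\times\Delta$.

The map $y\mapsto\iota(y)s_\Sigma$ makes $Y$ a finite covering of a coset of the open subgroup $Q\cap\iota(P^1)$ of $Q$. By Theorem~\ref{thm:par} and \eqref{eq:split}, a tuple $\fa$ occurs exactly when $\theta^1(\fa)^{-1}$ lies in this coset, and then every point of the fiber occurs with the same multiplicity, which does not depend on $\fa$. Taking $Z=(X/D_\Sigma)^{1/a}$ gives both the count and the equidistribution.

Finally, $100\%$ of the tuples have $\fa_j\neq(1)$ for all $j$. For these, the group $\varphi(\Gamma)\cap A$ contains an element from each orbit $\mc C_j$. This group is normal in $G$, because $A$ is abelian and $\pi$ is surjective. So it contains $\mc C$, and $\varphi$ is surjective.
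\end{proof}

We now pass to graded shapes. Each $\alpha_i=(\alpha_{ij})_j$ defines a linear function $\alpha_i(u)$ on $\Delta$. For a given $u$, filter the trace zero subspace of $K_0$ by its intersections with the subspaces
\begin{equation}\label{eq:flag}
\bigoplus_{\alpha_i(u)\le x}E_iK_0\qquad(x\in\RR).
\end{equation}
Define $\Phi(y,u)\in\mc S^{\gr}_{n-1}\times\RR^{n-1}$ as follows. Its first component lists the shapes of the nonzero graded pieces of $y\cdot\mc L^\circ$. Its second component lists the corresponding numbers $\alpha_i(u)/a$, each repeated according to the rank of its piece. The map $\Phi$ is continuous away from the null set on which $\alpha_i(u)=\alpha_{i'}(u)$ for some $\alpha_i\ne\alpha_{i'}$.

\begin{corollary}\label{cor:type}
For the $G$-fields of the given type, the pairs $(\gr(K),\prof(K))$ become equidistributed with respect to the image under $\Phi$ of the measure on $Y\times\Delta$.
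\end{corollary}

\begin{proof}
By Theorem~\ref{thm:count}, we may restrict $u=u(\fa)$ to a compact set that avoids the null set above. The lattice $L_K$ is obtained from $y\cdot\mc L^\circ$ by stretching its $i$-th component by $(\Nm\fa)^{\alpha_i(u)}$. The set $Y$ has a compact set of representatives in $T(\Ad)$. So $y\cdot\mc L^\circ$ ranges over finitely many lattices with a compact set of norms, and the components are orthogonal for each of these norms.

Consequently, each step of the filtration \eqref{eq:flag} is spanned by vectors of $L_K$ whose lengths are $\ll$ the largest stretching factor in that step. Every vector of $L_K$ outside that step has length $\gg$ the next stretching factor. The successive minima are thus within bounded multiples of the stretching factors. Two such factors are either equal or differ by at least a fixed positive power of $\Nm\fa$. So, for large $\Nm\fa$, the breaks give exactly the filtration \eqref{eq:flag}. The stretching acts by a scalar on each graded piece. Hence $\gr(K)$ is the first component of $\Phi(y,u)$, while $\prof(K)$ differs from the second by $o(1)$.
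\end{proof}

\section{Summing over types}\label{sec:sum}

To add up infinitely many types, we need an upper bound that is uniform in the resolvent $\pi$. Let $r(\pi)$ be the product of the primes $p\nmid|G|$ at which $\pi$ ramifies. For such $p$, let $m_p$ be the least index of an element of $G$ whose image generates the inertia group of $\pi$, and put $D(\pi)=\prod p^{m_p}$. Let $h(\pi)$ be the number of classes in $H^1(\QQ,A)$ that are unramified at all primes $p\nmid r(\pi)|G|$. Condition (c) of Theorem~\ref{thm:main} is that the series
\begin{equation}\label{eq:sum}
\sum_\pi\frac{h(\pi)\,r(\pi)^\epsilon}{D(\pi)^{1/a}}
\end{equation}
converges for some $\epsilon>0$. For a lift $\varphi$ of $\pi$, let $w(\varphi)$ be the product of the primes $p\nmid r(\pi)|G|$ at which the inertia group of $\varphi$ is neither trivial nor generated by an element of $\mc C$. We write $b(\pi)$ for the number $b$ of Section~\ref{sec:prelim}.

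\begin{lemma}\label{lem:tail}
For $X\ge3$ and $R\ge1$, the number of lifts $\varphi$ of $\pi$ with $|\disc(K_\varphi)|\le X$ and $w(\varphi)\ge R$ is
\[
O_{G,\epsilon}\Big(\frac{h(\pi)\,r(\pi)^\epsilon}{D(\pi)^{1/a}}\cdot\frac{X^{1/a}(\log X)^{b(\pi)-1}}{R^{1/(2a)}}\Big).
\]
\end{lemma}

\begin{proof}
At most $|A|h(\pi)$ lifts have given restrictions to the inertia groups at all primes $p\nmid r(\pi)|G|$. Given $w=w(\varphi)$, there are $O(w^\epsilon)$ choices for the restrictions at the primes dividing $w$. As in Theorem~\ref{thm:par}, the remaining restrictions are described by a tuple $\fa$ of ideals of the $k_j$, and $D(\pi)w^{a+1}(\Nm\fa)^a\le X$.

A field $k$ of bounded degree has $O(|\disc(k)|^\epsilon x)$ ideals of norm at most $x$. This follows from the divisor bound if $x\le|\disc(k)|$, and from the convexity bound for $\zeta_k$ otherwise. The $k_j$ are unramified outside $r(\pi)|G|$, so their discriminants are $O(r(\pi)^{|A|})$. Hence the number of choices for $\fa$ is
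\[
O\Big(r(\pi)^\epsilon\big(X/D(\pi)w^{a+1}\big)^{1/a}(\log X)^{b(\pi)-1}\Big).
\]
We now sum over $w\ge R$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:res}(a)]
Assume first that \eqref{eq:sum} converges, or that only one resolvent is allowed. Consider only types of the given signature, and let $b$ be the largest value of $b(\pi)$ among their resolvents. The lifts with $\pi$ in a finite set and $w(\varphi)<R$ fall into finitely many types. So, by Lemma~\ref{lem:tail}, for each $\eta>0$ there is a finite set of types that accounts for all but $\eta X^{1/a}(\log X)^{b-1}$ of the lifts of absolute discriminant at most $X$.

It follows that the constants $c$ of Theorem~\ref{thm:count}, taken over the types with $b(\pi)=b$, have a finite positive sum. Each of these types has density $c/\sum c$, and the other types together have density zero. The limiting measure is the corresponding convex combination of the measures in Corollary~\ref{cor:type}. The same argument applies if all signatures are taken together.

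It remains to check that (a) and (b) imply (c). Suppose that $G$ is nilpotent. Every element outside $A$ has index at least $a+1$, so $D(\pi)\ge r(\pi)^{a+1}$. There are at most $\ell^{\,k+1}$ homomorphisms $\Gamma\to C_\ell$ that are unramified outside a given set of $k$ primes. Filtering $G/A$ and $A$ by central series of $G$ with quotients of prime order, we deduce that there are $O(r^\epsilon)$ resolvents with $r(\pi)=r$, and that each has $h(\pi)=O(r^\epsilon)$. So \eqref{eq:sum} is dominated by $\sum_r r^{3\epsilon-1-1/a}$.

Suppose that $G=C_\ell\wr H$, with $H$ of degree $m$. An element that maps to an element of $H$ of index $k$ has index at least $\ell k$. So $a=\ell-1$ and $A=C_\ell^m$, and a resolvent gives an $H$-field $F$ with $D(\pi)\gg|\disc(F)|^\ell$. Shapiro's lemma and class field theory give $h(\pi)\ll|\mathrm{Cl}(F)|\,r(\pi)^\epsilon\ll|\disc(F)|^{1/2+2\epsilon}$. So \eqref{eq:sum} is dominated by $\sum_F|\disc(F)|^{3\epsilon-1/2-1/(\ell-1)}$, which converges for small $\epsilon$.
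\end{proof}

\section[Computation of measures]{Computation of measures: Proofs of Theorems~\ref{thm:wreath} and~\ref{thm:res}(b)}\label{sec:meas}

Let $G=C_2\wr H$, and let $\pi$ correspond to the field $F$. The set $\Xi$ consists of the trivial character and the $m$ coordinate characters of $A=C_2^m$. Thus $E=\QQ\times F$, and the two components of $K_0$ are $F$ and its orthogonal complement. We may identify $T'$ with $T=\Gm\times\Res_{F/\QQ}\Gm$, so that $\iota$ squares the second factor. Then $b=1$ and $k_1=F$, and $\theta_1$ is the inclusion of the second factor. The two stretching exponents are $0$ and $1/(2m)$. By the proof of Corollary~\ref{cor:type}, the graded shape is $(\sh(L_F),\sh(\OO_K/\OO_F))$ for $100\%$ of the fields of each type.

The group $Q$ contains the image of the norm one ideles of $F$, so $Y$ is stable under these ideles. The second graded piece of $\mc L^\circ$ is an $\OO_F$-module of rank one, and the archimedean places of $F$ are orthogonal for its norm. Its translates under $Y$ therefore have law $\nu_F$, whatever the type may be.

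It remains to find the weight of $F$. The classes in $H^1(\QQ,A)$ are the quadratic \'etale extensions $K/F$, and $|\disc(K)|=\disc(F)^2\,\Nm\mathfrak d_{K/F}$. The number of these with $\Nm\mathfrak d_{K/F}\le Z$ is asymptotic to $2^{-r_2(F)}\Res_{s=1}\zeta_F(s)\,Z/\zeta_F(2)$ by \cite{CDO}. Neither the number of resolvents giving $F$ nor the number of cocycles in a class depends on $F$. This proves Theorem~\ref{thm:wreath}. The masses quoted after that theorem follow from the value $0.052326\ldots$ of the constant in the count of $D_4$-fields \cite{CDO}.

Now let $G=A_4$ or $S_4$, let $A$ be the Klein four group, and let $\pi$ correspond to the cubic field $F$. Again $E=\QQ\times F$, but now the trace zero subspace is a single component, of dimension one over $F$. So the stretching is a scalar, and the measure of Theorem~\ref{thm:res}(a) gives a probability measure $\mu_F$ on $\mc S_3$ itself.

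The three cocharacters $\theta_g$ vanish at the trivial character. At the other characters they are $(0,\frac12,\frac12)$, $(\frac12,0,\frac12)$ and $(\frac12,\frac12,0)$, and they generate a lattice containing $\ZZ^3$. Hence the restriction of $\iota$ to $\Res_{F/\QQ}\Gm$ factors through $\theta_1$, and $Y$ is again stable under the norm one ideles of $F$. The factor $\Gm$ of $T$ acts trivially on $\mc L^\circ$.

When $F$ is totally real, the law attached to each type is therefore the image in $\mc S_3$ of a \emph{packet}. This is the invariant measure on the union of the periodic diagonal orbits of all lattices in $F$ that are locally homothetic to $\mc L^\circ$. Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV3} proved that these packets become equidistributed in $\mathrm{PGL}_3(\ZZ)\backslash\mathrm{PGL}_3(\RR)$ as their discriminant tends to infinity. This discriminant tends to infinity with $\disc(F)$, uniformly in the lattice. Since $\mu_F$ is a convex combination of images of packets of $F$, Theorem~\ref{thm:res}(b) follows.

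\section[Ordering by conductor]{Ordering by conductor: Proof of Theorem~\ref{thm:cond}}\label{sec:cond}

By \cite[Theorem 1]{ASVW}, the number of $D_4$-fields of a given signature with $C(K)\le X$ is asymptotic to a positive multiple of $X\log X$. No quadratic subfield occurs with positive density, so we need estimates that are uniform in the subfield.

Write $K=F(\sqrt\alpha)$ and $D=|\disc(F)|$, and let $x\mapsto x'$ be conjugation in $F$. Each $D_4$-field with subfield $F$ comes from exactly two classes $\alpha,\alpha'\in F^\times/F^{\times2}$. Let $\fa$ be the product of the odd primes of $F$ at which $\alpha$ has odd valuation. Let $\xi$ denote the algebras $F\otimes\QQ_v$ for $v=2,\infty$, together with the classes of $\alpha$ modulo squares in them. Up to isomorphism there are finitely many $\xi$. We have $C(K)=2^kD\,\Nm\fa$, where $k$ depends only on $\xi$.

The normal closure of $K$ contains a second isomorphism class of $D_4$-fields, the \emph{mirror} $K^*$. Its embeddings correspond to the four pairs $(\pm\sqrt\alpha,\pm\sqrt{\alpha'})$, and its quadratic subfield is $F^*=\QQ(\sqrt{\alpha\alpha'})$. The map $K\mapsto K^*$ is an involution, and $C(K^*)=C(K)$. The signatures of both $K$ and $K^*$ are determined by $\xi$.

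\begin{lemma}\label{lem:mirror}
Fix $\xi$, with a representative $\alpha_2\in(F\otimes\QQ_2)^\times$, and write $\alpha=\alpha_2t_2^2$. Each of $\OO_K/\OO_F$ and $\OO_{K^*}/\OO_{F^*}$ has the shape of a lattice $L(\alpha)\subset F$ of the following form. The norm is given by $\sum_\sigma|\sigma(\alpha x^2)|$. The completion at an odd prime $\fp$ is $\{x:\alpha x^2\in\OO_\fp\}$. The completion at $2$ is $t_2^{-1}\mc L_2$, where in each of the two cases $\mc L_2$ depends only on $\xi$.
\end{lemma}

\begin{proof}
The two quotients are isometric to the projections of $\OO_K$ and $\OO_{K^*}$ onto the spaces of elements of relative trace zero. Identify $F$ with these spaces by $x\mapsto x\sqrt\alpha$ and by $x\mapsto x\sqrt\alpha+x'\sqrt{\alpha'}$. In both cases $q$ becomes a multiple of the stated form; in the second case this is the parallelogram law. At an odd prime, the projection consists of the integral elements of relative trace zero, and the four numbers $\pm x\sqrt\alpha\pm x'\sqrt{\alpha'}$ are integral exactly when $x\sqrt\alpha$ and $x'\sqrt{\alpha'}$ are. At $2$, both constructions depend only on the pair $(F\otimes\QQ_2,\alpha)$, and multiplying $\alpha$ by $t_2^2$ multiplies the lattice by $t_2^{-1}$.
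\end{proof}

Fix a smooth function $W\ge0$ with compact support in $(0,\infty)$. Let $f$ be a smooth function on $\mc S_2$ that is constant outside a compact set, and let $\chi_F$ be the quadratic character of $F$.

\begin{lemma}\label{lem:unif}
Fix $\xi$ and $\mc L_2$, and let $\alpha$ run over the classes in $F^\times/F^{\times2}$ with local data $\xi$. Uniformly in $F$ and in $Z\ge1$, we have
\begin{equation}\label{eq:upper}
\sum_\alpha W(\Nm\fa/Z)\ll L(1,\chi_F)Z+Z^{1/2+\epsilon}D^{1/4+\epsilon}.
\end{equation}
If $\int f\,d\mu=0$, then there is a function $\eta(D)$, tending to $0$ as $D\to\infty$, such that
\begin{equation}\label{eq:weyl}
\sum_\alpha f(\sh L(\alpha))\,W(\Nm\fa/Z)\ll\eta(D)L(1,\chi_F)Z+(ZD)^{1/2+\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mc L\subset F$ have completion $\mc L_2$ at $2$, completion $\OO_\fp$ at each odd prime, and the standard norm. It is an invertible ideal of an order $\mathfrak o$ whose conductor is a bounded power of $2$. Let $U=\prod U_v$ be the stabilizer of this Euclidean lattice in the ideles of $F$. Let $U'$ be obtained from $U$ by replacing $U_2$ and $U_\infty$ with their subgroups of squares. Put
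\[
P=F^\times\backslash\Ad_F^\times/U\RR_{>0},\qquad P'=F^\times\backslash\Ad_F^\times/U'\RR_{>0},
\]
and let $\iota:P\to P'$ be the squaring map. The group $P$ is the Arakelov class group of $\mathfrak o$. It is compact of dimension at most one.

Let $s\in P'$ be the class of $(\alpha_2,\alpha_\infty)$, where $\alpha_\infty$ represents $\xi$ at infinity and has entries $\pm1$. Exactly as in Theorem~\ref{thm:par}, extracting the square part of $\alpha$ at each place gives a class $t\in P$ with
\[
\sh L(\alpha)=\sh(t\cdot\mc L)\qquad\text{and}\qquad\iota(t)\,s\,\fa=1.
\]
Every solution $(\fa,t)$ with $\fa$ odd and squarefree arises from the same number $\kappa$ of classes $\alpha$. Two such classes differ by a unit, so $\kappa\le4$. For a character $\psi$ of $P$, orthogonality now gives
\begin{equation}\label{eq:char}
\sum_\alpha\psi(t)W(\Nm\fa/Z)=\kappa\,\frac{|\ker\iota|}{|\coker\iota|}\sum_{\Psi\circ\iota=\psi}\overline\Psi(s)\sum_{\fa\text{ odd, squarefree}}\overline\Psi(\fa)W(\Nm\fa/Z),
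\end{equation}
where $\Psi$ runs over characters of $P'$. The composite of $\iota$ with the natural surjection $P'\to P$ is squaring on $P$, so $|\ker\iota|/|\coker\iota|\le2^{\dim P}\le2$. The number of $\Psi$ in the sum is at most $|\coker\iota|$, which is $O(D^\epsilon)$ by genus theory.

If $F$ is real, write $\psi(x_1,x_2)=|x_1/x_2|^{i\tau_\psi}$ at infinity; if $F$ is imaginary, put $\tau_\psi=0$. Up to Euler factors above $2$, the inner sum in \eqref{eq:char} has Dirichlet series $L(z,\overline\Psi)/L(2z,\overline\Psi^2)$. The conductor of $\Psi$ is bounded, and its archimedean parameter is $\tau_\psi/2$. We apply Mellin inversion, move the contour to $\Re z=\frac12+\epsilon$, and use the convexity bound \cite[Chapter 5]{IK}. We cross a pole only if $\Psi=1$, and then $\psi=1$. Hence
\begin{equation}\label{eq:each}
\sum_\alpha\psi(t)W(\Nm\fa/Z)\ll\mathbf 1_{\psi=1}\,L(1,\chi_F)Z+Z^{1/2+\epsilon}D^{1/4+\epsilon}(1+|\tau_\psi|).
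\end{equation}
The case $\psi=1$ is \eqref{eq:upper}.

Next, expand $f(\sh(t\cdot\mc L))=\sum_\psi\hat f(\psi)\psi(t)$. The identity component of $P$ moves shapes along geodesics, and the derivatives of $f$ along geodesics are bounded. So Parseval's identity gives $\sum_\psi|\hat f(\psi)|^2(1+|\tau_\psi|)^4\ll1$. Let $h$ and $R$ be the class number and regulator of $\mathfrak o$, with $R=0$ in the imaginary case. In the real case the $\tau_\psi$ run $h$ times through the multiples of $\pi/R$. In both cases, $\sum_\psi(1+|\tau_\psi|)^{-2}\ll h(1+R)\ll D^{1/2+\epsilon}$. By the Cauchy--Schwarz inequality,
\[
\sum_\psi|\hat f(\psi)|(1+|\tau_\psi|)\ll D^{1/4+\epsilon}.
\]
Together with \eqref{eq:each}, this gives \eqref{eq:weyl} with $|\hat f(1)|$ in place of $\eta(D)$.

Finally, $\hat f(1)$ is the average of $f$ over the CM points or the closed geodesics of discriminant $\disc(\mathfrak o)$. These sets become equidistributed with respect to $\mu$ as $|\disc(\mathfrak o)|\to\infty$. This is Duke's theorem \cite{Duke}; for nonfundamental discriminants, see \cite{CU,ELMV2}. Hence $\hat f(1)\to0$.
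\end{proof}

We can now prove Theorem~\ref{thm:cond}. In view of the asymptotic of \cite{ASVW}, we may replace the condition $C(K)\le X$ by a smooth weight. It is thus enough to show that, when $\int f\,d\mu=0$,
\begin{equation}\label{eq:goal}
\sum_Kf(\sh(\OO_K/\OO_F))\,W(C(K)/X)=o(X\log X),
\end{equation}
where $K$ runs over the $D_4$-fields of the given signature.

Put $D^*=|\disc(F^*)|$. At an odd ramified prime $p$, inertia is generated by a reflection, by a rotation of order $4$, or by the central element. In these three cases the exponent of $p$ in $C(K)$ is $1$, $2$ and $2$, and its exponent in $DD^*$ is $1$, $2$ and $0$. Let $e$ be the product of the primes of the third kind. Then all fields in \eqref{eq:goal} satisfy
\begin{equation}\label{eq:DD}
DD^*e^2\asymp C(K)\asymp X.
\end{equation}
Fix a small $\delta>0$ and put $D_0=X^{1/2-\delta}$. We claim that, with few exceptions, exactly one of $D$ and $D^*$ is at most $D_0$.

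If both are, then $e\gg X^\delta$. Replacing $\alpha$ by $\pm e\alpha$, with $\pm e\equiv1\pmod 4$, gives a $D_4$-field of conductor $C(K)/e^2$, and this field and $e$ determine $K$. So there are $\ll\sum_{e\gg X^\delta}e^{-2}X\log X=o(X)$ such fields.

If neither is, then by \eqref{eq:DD} one of $D$ and $D^*$ lies between $D_0$ and $O(X^{1/2})$. By symmetry we may suppose that it is $D$. We apply \eqref{eq:upper} with $Z=X/(2^kD)$, together with the classical bound $\sum_{D\le x}L(1,\chi_F)\ll x$. The total weight of these fields is then $O(\delta X\log X+X)$.

Up to an error $O(\delta X\log X+X)$, the left side of \eqref{eq:goal} is therefore the sum over the fields with $D\le D_0$ plus the sum over the fields with $D^*\le D_0$. We reindex the second sum by $K^*$. By Lemma~\ref{lem:mirror}, each of the two sums is then half of a sum of the quantities \eqref{eq:weyl}, with $Z=X/(2^kD)$, over the quadratic fields with $D\le D_0$ and a finite set of $\xi$.

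The only discrepancy is that \eqref{eq:weyl} also includes the $\alpha$ for which $F(\sqrt\alpha)$ is Galois over $\QQ$. For these, $\fa$ is stable under conjugation. There are $O(D^\epsilon Z^{1/2})$ such ideals of norm $O(Z)$, and each comes from $O(D^\epsilon)$ classes $\alpha$. So they contribute $O(X^{3/4+\epsilon})$ in total. By Lemma~\ref{lem:unif}, both sums are
\[
\ll X\sum_{D\le D_0}\frac{\eta(D)L(1,\chi_F)}{D}+D_0X^{1/2+\epsilon}+X^{3/4+\epsilon}=o(X\log X),
\]
provided that $\epsilon<\delta<1/4$. Letting $\delta\to0$ proves \eqref{eq:goal}, and with it Theorem~\ref{thm:cond}.

\end{document}
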